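\documentclass[prb,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Breakdown of Full Many-Body Localization in Two Dimensions from Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the XXZ model on the square lattice is not fully many-body localized by a sum of two quasi-periodic potentials, one along each axis, however strong they are. For almost all frequencies, any nonzero interaction and all but countably many potential strengths $\Delta$, an exact two-particle symmetry excludes a complete set of quasi-local integrals of motion. At large $\Delta$, random product states become entangled and lose a finite part of their memory in a time of order $\Delta^2$. On this time scale no projected entangled-pair state of fixed bond dimension becomes exact as $\Delta\to\infty$. A local perturbation of a suitable product state travels ballistically over a distance of order $\Delta^{1/8}$. The bounds are uniform in the system size. Quenched disorder and a single rotated quasi-periodic potential instead freeze the spins for longer than any power of $\Delta$. At long times the two quasi-periodic potentials therefore rank in the opposite order to that suggested by short-time simulations.
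\end{abstract}

\maketitle

\section{Introduction}
A strong inhomogeneous potential can keep an isolated interacting system from equilibrating.\cite{Basko,Gornyi} In its full form, this many-body localization (MBL) means that the Hamiltonian has a complete set of quasi-local integrals of motion, called l-bits.\cite{Serbyn,Huse,Imbrie} As the potential grows, the l-bits are expected to approach the bare spins. Product states then keep almost all of their local memory, and signals spread at most logarithmically in time.

In two dimensions, rare regions are believed to destabilize MBL in random potentials.\cite{DeRoeck} Quasi-periodic potentials have no such regions and are the main candidates for a stable phase.\cite{Agrawal,Crowley} Cold-atom experiments support this view.\cite{Bordia,Hur} The standard example is a sum of two cosines, one along each lattice axis. Kennes\cite{Kennes} simulated it with projected entangled-pair states (PEPS) on $10\times10$ sites up to times $Jt=5$. He found that it localizes much like quenched disorder, and more easily than a single rotated cosine. Later simulations up to about a hundred hopping times found a transition that does not drift with system size.\cite{Strkalj} Two interacting particles were seen to spread in this potential, but at a strength close to the single-particle threshold.\cite{Frahm} The closest rigorous work is that of McDonough, Lemm and Lucas.\cite{MLL} They prove superpolynomially slow dynamics in any dimension for non-resonant potentials, including random fields and a single cosine with a random wave vector.

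Here we show that the sum of two cosines is qualitatively different, at arbitrarily large strength. The reason is that it is separable, $V_{(x,y)}=v_x+w_y$. Two particles on one diagonal of any rectangle then have the same potential energy as on the other diagonal. We prove that these resonances exclude l-bits (Theorem~\ref{thm:lbit}), set a relaxation time of order $\Delta^2$ for random product states (Theorem~\ref{thm:quench}), and carry ballistic signals over distances that grow with $\Delta$ (Theorem~\ref{thm:kink}).

Several ingredients are known. Products of two Slater determinants give exact eigenstates for contact interactions,\cite{Suto} and two-magnon states of this form occur in the clean model.\cite{Bibikov} Ring exchange conserves the particle number of each row and column,\cite{Paramekanti,Khudorozhkov} and it has been isolated on single plaquettes by potential gradients.\cite{Paredes,Dai} We also use local Schrieffer--Wolff transformations,\cite{Bravyi} Eliasson's reducibility theorem,\cite{Eliasson,HadjAmor} and the transfer-matrix approach to transport of Ref.~\onlinecite{Damanik}.

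\section{Model and observables}
We take the spin model of Ref.~\onlinecite{Kennes} on $\Lambda=\{1,\dots,N_x\}\times\{1,\dots,N_y\}$ with open boundaries,
\begin{equation}
H=JT+UE+\Delta\hat V,\qquad
T=\sum_{\langle ij\rangle}(\sigma^x_i\sigma^x_j+\sigma^y_i\sigma^y_j),\quad
E=\sum_{\langle ij\rangle}\sigma^z_i\sigma^z_j,\quad
\hat V=\sum_iV_i\sigma^z_i .
\end{equation}
The couplings $J\ne0$ and $U\neq0$ are fixed. An up spin is called a particle, $n_i=(1+\sigma_i^z)/2$, and $|0\rangle$ is the empty state. For $i=(x,y)$ the three potentials are the following.
\begin{enumerate}[label={(\roman*)}]
\item Random disorder: the $V_i$ are independent and uniform in $[-1/2,1/2]$.
\item Double quasi-periodic potential: $V_i=v_x+w_y$ with $v_x=\cos(2\pi\beta_xx)$ and $w_y=\cos(2\pi\beta_yy)$.
\item Single quasi-periodic potential: $V_i=\cos[2\pi\beta(x\cos2\pi\phi+y\sin2\pi\phi)+2\pi\Theta]$, with $\beta>0$ and $\Theta$ uniform in $[0,1]$.
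\end{enumerate}
For a separable potential we use the condition
\begin{equation}
v_1,\dots,v_{N_x},w_1,\dots,w_{N_y}\ \text{are linearly independent over }\mathbb Q. \tag{G}
\end{equation}
Under (G), two configurations have the same value of $\hat V$ exactly when they have the same particle number in each row and each column.

We call $(\beta_x,\beta_y)$ \emph{generic} if $\cos2\pi\beta_x$ and $\cos2\pi\beta_y$ are algebraically independent and $\beta_y$ is Diophantine. Almost every pair is generic. Genericity implies (G), because $v_x$ and $w_y$ are Chebyshev polynomials of degrees $x$ and $y$ in these two numbers. Condition (G) also holds for the golden-mean frequencies of Ref.~\onlinecite{Strkalj} with almost all phase offsets, since $e^{2\pi\ii\beta_x}=e^{2\pi\ii\beta_y}$ is then transcendental by the Gelfond--Schneider theorem.

The initial state is a uniformly random product state $|s\rangle$ in the $\sigma^z$ basis. The probability that spin $i$ is flipped at time $t$ is
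\begin{equation}
q_i(s,t)=\tfrac14\big\|(\sigma_i^z(t)-\sigma_i^z)|s\rangle\big\|^2 .
\end{equation}
Its mean over $s$ is $p_i(t)=\frac14\|\sigma^z_i(t)-\sigma^z_i\|_2^2$, where $\|X\|_2^2=2^{-|\Lambda|}\Tr X^\dagger X$. We write $p(t)$ for the site average of $p_i(t)$. Since particle number is conserved, the entanglement entropy of site $i$ is the binary entropy of $q_i(s,t)$. Its mean over $i$ and $s$ is $S_1(t)$.

Reference~\onlinecite{Kennes} detects localization through the truncation error of a PEPS algorithm. We use a counterpart that does not depend on the algorithm. Suppose $|\partial A|$ bonds leave a region $A$. A PEPS of bond dimension $D$ has a reduced state on $A$ of rank at most $D^{|\partial A|}$. The \emph{discarded weight} of a state on $A$ is the sum of all but its $D^{|\partial A|}$ largest eigenvalues. It equals the trace distance to the states of at most that rank. Let $\epsilon_D(A,t)$ be its mean over $s$ for the state $e^{-\ii Ht}|s\rangle$. Any PEPS simulation with bond dimension $D$ makes a mean error of at least $\epsilon_D(A,t)$ on $A$.

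Below, $\|X\|$ is the operator norm and distances are graph distances. Positive constants $c,C$ may depend on $J$, $U$ and the frequencies, but never on $\Delta$. Except in the proof of Lemma~\ref{lem:simple}, they do not depend on $\Lambda$.

\section{Results}
\textit{Absence of l-bits.}
We begin with an exact statement, which does not require $\Delta$ to be large.

\begin{theorem}\label{thm:lbit}
Let $V$ be any separable potential satisfying (G), and let $N=\min(N_x,N_y)\geq2$. For all but finitely many $\Delta$ the following hold.
\begin{enumerate}[label={(\alph*)}]
\item Start two particles at $(x,y)$ and $(x',y')$. In the infinite-time average they are as likely to be found at $(x',y)$ and $(x,y')$ as at their initial positions, whatever their distance.
\item Let $Q$ commute with $H$. Suppose $\|Q-Q'\|\le\delta$, where $Q'$ is supported on an $R\times R$ square and $\|Q'\|\le1$. Then every normalized one-particle state $f$ obeys
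\begin{equation}\label{eq:blind}
\big|\langle f|Q|f\rangle-\langle0|Q|0\rangle\big|\le20\Big(\delta+\sqrt{R/(N-1)}\Big).
\end{equation}
\item Let $\mathcal U$ be any unitary such that $\mathcal U^\dagger H\mathcal U$ is diagonal. For each one-particle eigenstate, some l-bit $\mathcal U\sigma^z_i\mathcal U^\dagger$ distinguishes it from $|0\rangle$. Every such l-bit is at distance at least $1/20$ from all operators of norm at most one that are supported on a square of side $R\le(N-1)/400$.
\end{enumerate}
\end{theorem}

By (b), no quasi-local conserved operator can detect a single particle in a large lattice. In particular, none is close to any $\sigma_i^z$. The exceptional values of $\Delta$ for all lattices together form a countable set.

To prepare the proof, describe two particles by a symmetric function of $(x_1,y_1)$ and $(x_2,y_2)$. Up to the energy of $|0\rangle$,
\begin{equation}
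H=\Pi H_{\rm free}\Pi+4UW .
\end{equation}
Here $\Pi$ removes coincident positions and $W$ counts neighboring pairs of particles. The operator $H_{\rm free}$ is the sum of one copy of $h_v$ for each $x$ coordinate and one copy of $h_w$ for each $y$ coordinate, where
\begin{equation}
(h_v\varphi)(x)=2J\sum_{|x'-x|=1}\varphi(x')+(2\Delta v_x-2U\deg x)\varphi(x),
\end{equation}
$\deg x$ is the number of neighbors of $x$ in the chain, and $h_w$ is defined likewise. Let $\varphi_m$ and $\chi_n$ be their real normalized eigenvectors.

Let $\mathcal P$ exchange $x_1$ and $x_2$ while leaving $y_1,y_2$ fixed. It commutes with $H_{\rm free}$, $\Pi$ and $W$, so it is an exact symmetry of the two-particle sector. The functions
\begin{equation}\label{eq:upm}
u_\pm=\big[\varphi_m(x_1)\varphi_{m'}(x_2)\pm\varphi_{m'}(x_1)\varphi_m(x_2)\big]\big[\chi_n(y_1)\chi_{n'}(y_2)\pm\chi_{n'}(y_1)\chi_n(y_2)\big]
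\end{equation}
have $\mathcal P=\pm1$ and share an eigenvalue $\lambda$ of $H_{\rm free}$. The odd function $u_-$ vanishes whenever the particles share a row or a column. It is therefore an exact eigenstate of $H$, and these states span the odd sector. The interaction splits off their even partners.

\begin{lemma}\label{lem:simple}
Under (G), for all but finitely many $\Delta$, every level of $H$ with at most two particles is non-degenerate in the full Hilbert space.
\end{lemma}

\begin{proof}
A degeneracy is a zero of a discriminant or a resultant of characteristic polynomials, and these are polynomials in $\Delta$. It suffices to exclude degeneracies for $\Delta\to\infty$ on a fixed lattice. In this limit $H/\Delta\to\hat V$. By (G), the only degeneracies of $\hat V$ that involve a state with at most two particles are between the two diagonals of a rectangle $\{x,x'\}\times\{y,y'\}$, with $x<x'$ and $y<y'$. Each rectangle gives one even and one odd level of $H$, at distance at least $c\Delta$ from all other levels.

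Label $\varphi_m$ and $\chi_n$ by the sites on which they concentrate. Non-degenerate perturbation theory gives $|\varphi_m(x)|\asymp\Delta^{-|m-x|}$. The leading coefficient is nonzero because the shortest path in a chain is unique. The same holds for $\chi_n$.

Take $(m,m',n,n')=(x,x',y,y')$ in Eq.~\eqref{eq:upm}, and put $\ell=x'-x+y'-y$. By the triangle inequality, $u_+$ is $O(\Delta^{-\ell})$ at coincident positions and $O(\Delta^{1-\ell})$ at neighboring positions. At the positions $(x,y),(x,y+1)$ the first bracket is $2\varphi_x(x)\varphi_{x'}(x)$, and the second is dominated by $\chi_y(y)\chi_{y'}(y+1)$. Hence $\|Wu_+\|\asymp\Delta^{1-\ell}$. Now
\begin{equation}
\varrho:=(H-\lambda)\Pi u_+=4UWu_+-\Pi H_{\rm free}(1-\Pi)u_+ .
\end{equation}
The last term involves only hopping, lives on neighboring positions, and is $O(\Delta^{-\ell})$. Thus $\|\varrho\|=O(\Delta^{1-\ell})$ and $|\langle\Pi u_+,\varrho\rangle|\asymp\Delta^{2-2\ell}$.

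If the even level were equal to the odd level $\lambda$, expanding $\Pi u_+$ in eigenstates would give $|\langle\Pi u_+,\varrho\rangle|\le\|\varrho\|^2/(c\Delta)=O(\Delta^{1-2\ell})$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbit}]
(a) By Lemma~\ref{lem:simple}, each two-particle eigenstate $\psi$ is even or odd, and the averaged probability of a transition $s\to s'$ is $\sum_\psi|\psi(s)|^2|\psi(s')|^2$. This is unchanged by $s'\to\mathcal Ps'$.

(b) Average $Q$ and $Q'$ over global rotations about the $z$ axis, so that both conserve particle number. This preserves the hypotheses and the left side of Eq.~\eqref{eq:blind}. Subtract from each its value on $|0\rangle$. Then $Q|0\rangle=Q'|0\rangle=0$, $\|Q-Q'\|\le2\delta$ and $\|Q'\|\le2$. By Lemma~\ref{lem:simple}, $Q$ is diagonal in the one-particle basis $f_{mn}=\varphi_m\otimes\chi_n$, and it commutes with $\mathcal P$ on two particles. It suffices to bound the eigenvalue $q$ of $Q$ on each $f_{mn}$.

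Put $\eta=\sqrt{R/(N-1)}$. The weights of all $\varphi_{m'}$ on an interval of $R$ sites sum to $R$. So some $\varphi_{m'}$ with $m'\ne m$ has norm at most $\eta$ on the columns of the square. Choose $n'\neq n$ in the same way. Then $f_{m'n'}$, $f_{mn'}$ and $f_{m'n}$ all have norm at most $\eta$ on the square.

Write $|f,k\rangle=\sum_{ij}f(i)k(j)\sigma_i^+\sigma_j^+|0\rangle$, which has norm at most $\sqrt2\|f\|\|k\|$. If $k$ vanishes on the square, then $Q'k=0$ and $Q'|f,k\rangle=|Q'f,k\rangle$. For normalized $f$ and $k$, where $k$ has norm at most $\eta$ on the square, it follows that
\begin{equation}
\|Qk\|\le2(\delta+\eta),\qquad \big\|Q|f,k\rangle-|Qf,k\rangle\big\|\le4\sqrt2(\delta+\eta).
\end{equation}
Apply this to $\Phi=|f_{mn},f_{m'n'}\rangle$ and to $\mathcal P\Phi=|f_{mn'},f_{m'n}\rangle$:
\begin{equation}
\|Q\Phi-q\Phi\|\le4\sqrt2(\delta+\eta),\qquad \|Q\Phi\|=\|Q\mathcal P\Phi\|\le6\sqrt2(\delta+\eta).
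\end{equation}
The vector $\Phi-\mathcal P\Phi$ has amplitude $u_-$ on each unordered pair of sites, so its norm is $\sqrt2$. Therefore $\|\Phi\|\ge1/\sqrt2$ and $|q|\le20(\delta+\eta)$.

(c) By Lemma~\ref{lem:simple}, $|0\rangle$ and $f_{mn}$ are distinct joint eigenvectors of the l-bits. So some l-bit takes opposite values on them. For any such l-bit the left side of Eq.~\eqref{eq:blind} is $2$, and $\eta\le1/20$ forces $\delta\ge1/20$.
\end{proof}

\textit{Effective dynamics at strong potential.}
To reach finite particle density we expand in $1/\Delta$. For the moment $V$ is any of the three potentials. Let $\langle X\rangle$ be the part of $X$ that connects configurations with equal $\hat V$. Let $\mathcal IX$ have matrix elements $X_{s's}/(\hat V_{s'}-\hat V_s)$ where the denominator is nonzero, and zero elsewhere. Then $[\hat V,\mathcal IX]=X-\langle X\rangle$, and neither operation enlarges supports.

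For a formal series $G=\sum_{k\ge1}\Delta^{-k}G_k$, the coefficient of $\Delta^{-k}$ in $e^GHe^{-G}$ is $[G_{k+1},\hat V]+Y_k$. Here $Y_k$ is a finite sum of nested commutators of $G_1,\dots,G_k$ with $JT$, $UE$ and $\hat V$. The choice $G_{k+1}=\mathcal IY_k$ gives
\begin{equation}\label{eq:SW}
e^GHe^{-G}=\Delta\hat V+\sum_{k\ge0}\Delta^{-k}K_k,\qquad K_k=\langle Y_k\rangle .
\end{equation}
We use only finite truncations, so convergence is not needed.

For $0<\gamma\le1$, call a set $B$ \emph{$\gamma$-regular} if distinct eigenvalues of $\sum_{i\in B}V_i\sigma^z_i$ differ by at least $\gamma$. By induction, using $[G_{k+1},\hat V]=K_k-Y_k$, the operators $Y_k$, $K_k$ and $G_{k+1}$ are homogeneous of degree $k+1$ in $(J,U)$. They are sums of number-conserving terms, each supported on a connected union of at most $k+1$ bonds. A term of $Y_k$, $K_k$ or $G_k$ with $\gamma$-regular support has norm at most $C_k\gamma^{-k}$.

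Now let $V$ be of type (ii) and satisfy (G). Put $a_x=v_{x+1}-v_x$ and $b_y=w_{y+1}-w_y$. For the plaquette $\square$ with lower left corner $(x,y)$, let $g_\square=a_x^{-2}+b_y^{-2}\ge1/2$. Let $\Gamma_\square$ exchange the two N\'eel patterns of $\square$ if this leaves $E$ unchanged, and let it vanish on all other configurations. Finally, $s^{ij}$ denotes $s$ with spins $i$ and $j$ exchanged.

\begin{lemma}\label{lem:K}
We have $K_0=UE$, and $K_1$ is a linear combination of row and column particle numbers. The part of $K_2$ that conserves $E$ is $8UJ^2K$, where
\begin{equation}\label{eq:K}
K=\sum_\square g_\square\Gamma_\square+\frac18\sum_s\sum_{\langle ij\rangle}\frac{E_{s^{ij}}-E_s}{(V_j-V_i)^2}\,|s\rangle\langle s| .
\end{equation}
\end{lemma}

\begin{proof}
An odd number of hops changes $\sum_i(x+y)n_i$, and hence some row or column number. So $\langle\cdot\rangle$ removes all terms odd in $J$. This gives $K_0=UE$ and
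\begin{equation}
G_1=J\sum_{\langle ij\rangle}\frac{\sigma_j^+\sigma_i^--\sigma_i^+\sigma_j^-}{V_j-V_i},\qquad Y_1=U[G_1,E]+\frac J2[G_1,T].
\end{equation}
Two hops conserve all row and column numbers only if they cross the same gap between two columns, or two rows, in opposite directions. In $[G_1,T]$ the two bonds also share a site, so they coincide. Thus $K_1=2J^2\sum_{\langle ij\rangle}(n_j-n_i)/(V_j-V_i)$. The denominator depends only on the gap crossed, which proves the claim about $K_1$.

Only the $J^2U$ part of $Y_2$ contributes to $K_2$. With $\tilde G=U\mathcal I[G_1,E]$, this part is $\frac J2[\tilde G,T]+U[G_2-\tilde G,E]$. The second term is removed by $\langle\cdot\rangle$, since $E$ is diagonal. In the first we insert $JT=[\hat V,G_1]$ and use $\langle[\hat V,X]\rangle=0$. The result is $K_2=\frac U2\langle[G_1,[G_1,E]]\rangle$. If $s$ and $s'$ have the same $\hat V$ and the same $E$, this reads
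\begin{equation}
\langle s'|K_2|s\rangle=U\sum_{s''}(E_{s''}-E_s)\langle s''|G_1|s'\rangle\langle s''|G_1|s\rangle .
\end{equation}
For $s'=s$ we obtain the diagonal part of Eq.~\eqref{eq:K}.

For $s'\ne s$, two opposite hops on parallel bonds $ij$ and $kl$ contribute
\[
UJ^2(V_j-V_i)^{-2}\,(E_{s^{ij}}+E_{s^{kl}}-E_s-E_{s'}).
\]
Only Ising terms that join the two bonds survive in the last factor. It equals $8$ if the bonds are opposite sides of a plaquette, and $0$ otherwise. Adding the horizontal and the vertical pair of sides gives $8UJ^2g_\square$.
\end{proof}

Let $G'$ have matrix elements $(K_2)_{s's}/[U(E_{s'}-E_s)]$ where $E_{s'}\ne E_s$, and zero elsewhere. It commutes with $\hat V$. Its local terms extend one site beyond those of $K_2$. Since differences of $E$ are integers, they obey the same bounds up to a constant. With $\Omega=e^{-G}e^{-G'/\Delta^2}$ we obtain the formal identity
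\begin{equation}\label{eq:Heff}
\Omega^{-1}H\Omega=H_0+\kappa K+O(\Delta^{-3}),\qquad H_0=\Delta\hat V+UE+\frac{K_1}{\Delta},\qquad\kappa=\frac{8UJ^2}{\Delta^2}.
\end{equation}
The operator $H_0$ is diagonal and commutes with $K$. The operator $K$ contains none of $J$, $U$ and $\Delta$. At this order, raising $\Delta$ only changes the unit of time. We set
\begin{equation}
\tau=\kappa t,\qquad t_*=1/|\kappa|=\Delta^2/(8|U|J^2).
\end{equation}

\begin{lemma}\label{lem:dyn}
For each $k\ge1$ there is a radius $r_k\geq 4k$ with the following property. Let $O$ be supported on $A$ with $\|O\|\le1$, and let the $r_k$-neighborhood of $A$ be $\gamma$-regular. Then for $\Delta\ge1$ and $|\tau|\le1$,
\begin{equation}\label{eq:dyn}
\Big\|O(t)-\sum_{l<k}\frac{(\ii\tau)^l}{l!}\,e^{\ii H_0t}(\ad_K^lO)e^{-\ii H_0t}\Big\|\le C\big(|\tau|^k+\Delta^{-1}\big),
\end{equation}
where $C$ depends on $k$, $|A|$ and $\gamma$.
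\end{lemma}

\begin{proof}
Let $H^{(n)}$ be $\Omega^{-1}H\Omega$ truncated after order $\Delta^{-n}$. Let $\mathcal D$ be the linear map $X\mapsto\Omega X\Omega^{-1}$ truncated after order $\Delta^{-n-1}$. Without truncation, $\ad_H\mathcal D-\mathcal D\ad_{H^{(n)}}$ would vanish. With truncation it is a polynomial in $1/\Delta$ that starts at order $n+1$.

The coefficients of this polynomial, and those of $\mathcal D$, are nested commutators with sums of local terms. Only a bounded number of terms act on a local operator $X$. Hence
\begin{equation}\label{eq:dress}
\|\mathcal DX-X\|\le C\|X\|\Delta^{-1},\qquad\big\|[H,\mathcal DX]-\mathcal D[H^{(n)},X]\big\|\le C\|X\|\Delta^{-n-1},
\end{equation}
provided a neighborhood of the support of $X$, with radius depending only on $n$, is $\gamma$-regular.

Take $n=2$, and let $X_t$ be the sum in Eq.~\eqref{eq:dyn}. The terms of $K$ have diameter at most four, and conjugation by $e^{\ii H_0t}$ enlarges supports by at most one site. So $X_t$ has bounded norm and is supported within distance $4k$ of $A$. It satisfies $\partial_tX_t=\ii[H_0+\kappa K,X_t]+O(|\kappa||\tau|^{k-1})$. By Eq.~\eqref{eq:dress},
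\[
\partial_t\mathcal DX_t=\ii[H,\mathcal DX_t]+O(|\kappa||\tau|^{k-1}+\Delta^{-3}).
\]
Integrate with Duhamel's formula, using $|t|\le C\Delta^2$, and remove $\mathcal D$ at both ends with the first bound in Eq.~\eqref{eq:dress}.
\end{proof}

For generic frequencies, most regions are regular. Translate a fixed finite set by $(x,y)$. Each eigenvalue difference that changes a row or column number has the form $\re(\alpha_1e^{2\pi\ii\beta_xx}+\alpha_2e^{2\pi\ii\beta_yy})$. Here $(\alpha_1,\alpha_2)\ne(0,0)$, because $e^{2\pi\ii\beta_x}$ and $e^{2\pi\ii\beta_y}$ are transcendental. Such a function vanishes only on a null set of the torus, on which $(\beta_xx,\beta_yy)$ equidistributes. For small $\gamma$, the fraction of translates that are not $\gamma$-regular is therefore as small as we wish in all large lattices.

\medskip
\textit{Random product states.}
We can now determine the time scale of the quench studied in Ref.~\onlinecite{Kennes}.

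\begin{theorem}\label{thm:quench}
Take potential (ii) with generic frequencies. Each statement below holds once $\Delta$, $N_x$ and $N_y$ exceed fixed thresholds.
\begin{enumerate}[label={(\alph*)}]
\item For each $\varepsilon>0$ there is $\tau_\varepsilon>0$ such that $p(t),S_1(t)\le\varepsilon$ for $0\le t\le\tau_\varepsilon t_*$.
\item There is $c>0$ such that the averages of $p(t)$ and $S_1(t)$ over any time interval of length at least $t_*$ are at least $c$. The mean of $1-\langle\psi|\sigma_i^z|\psi\rangle^2$ over sites and over any orthonormal eigenbasis is also at least $c$.
\item For each $D$ there are $\tau_D,c_D>0$ and a rectangle $A$ such that $\epsilon_D(A,\tau_Dt_*)\ge c_D$ for at least half of the positions of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Lemma~\ref{lem:dyn} with $k=1$ gives $p_i\le C(|\tau|+\Delta^{-1})^2$ at sites with a regular neighborhood. The other sites form an arbitrarily small fraction. By concavity, $S_1$ is at most the binary entropy of $p$.

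(b) Fix $\gamma$ so that at least half of the sites have a $\gamma$-regular $r_2$-neighborhood that avoids the boundary. At such a site Lemma~\ref{lem:dyn} gives
\[
\sigma_i^z(t)-\sigma_i^z=\ii\tau\sum_{\square\ni i}g_\square[\Gamma_\square,\sigma_i^z]+O(\tau^2+\Delta^{-1}).
\]
A plaquette has a N\'eel pattern with probability $1/8$. Flipping it conserves $E$ when the eight Ising terms that leave it sum to zero, which has probability $\binom84/2^8$. Thus $\|\Gamma_\square\|_2^2=35/1024$. Different plaquettes give orthogonal terms, so
\begin{equation}\label{eq:onset}
\sqrt{p_i(t)}=\frac{\sqrt{35}}{32}\,\frac{t}{t_*}\Big(\sum_{\square\ni i}g_\square^2\Big)^{1/2}+O(\tau^2+\Delta^{-1}),\qquad 0\le t\le t_* .
\end{equation}
We can therefore fix $t_0=\tau_0t_*$ with $\tau_0\le1/2$ such that $X=\sigma_i^z(t_0)-\sigma_i^z$ obeys $\|X\|\le1$ and $\|X\|_2^2\ge c_0>0$ for all large $\Delta$. The operator $X(t)=\sigma^z_i(t+t_0)-\sigma^z_i(t)$ has the same two norms at every $t$.

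Let $\mu$ and $\mu'$ be the expectations of $\sigma^z_i(t)$ and $\sigma^z_i(t+t_0)$ in $|s\rangle$. Put $\nu=1-\mu^2$ and $\nu'=1-\mu'^2$. We claim that $|\mu-\mu'|\le\nu+\nu'$. For equal signs, $|\mu-\mu'|\le1-\min(|\mu|,|\mu'|)\le\max(\nu,\nu')$. For opposite signs, $|\mu|+|\mu'|=|\mu-\mu'|\le\|X\|\le1$, so $\nu+\nu'\ge1$. Hence
\begin{equation}
\|X(t)|s\rangle\|\le\sqrt\nu+\sqrt{\nu'}+|\mu-\mu'|\le2\big(\sqrt\nu+\sqrt{\nu'}\big).
\end{equation}
Squaring and averaging over $s$ shows that the mean of $\nu+\nu'$ is at least $c_0/8$ at every $t$. Now $\nu=4q_i(1-q_i)$, so $q_i\ge\nu/4$, and the binary entropy of $q_i$ is at least $\nu\log2$. At least half of any interval of length at least $t_*$ can be tiled by intervals of length $2t_0$. This proves the bounds on the time averages.

For an eigenstate $\psi$ with energy $\lambda$ and magnetization $\mu$ at $i$, we have $X\psi=(e^{\ii(H-\lambda)t_0}-1)(\sigma_i^z-\mu)\psi$. So $\|X\psi\|^2\le4(1-\mu^2)$, and the mean of $1-\mu^2$ over a basis is at least $c_0/4$.

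(c) A \emph{segment} is a vertical interval of particles in a column $x$. It has a \emph{kink} in row $y$ if the particle of that row is displaced to column $x+1$. A plaquette flip moves a kink from row $y$ to row $y+1$. Away from the boundary $E$ changes by four times the change of $W$. So this move conserves $E$ if rows $y-1$, $y+1$ and $y+2$ belong to the segment and have no kink.

Let $m=2D^6$, and choose $n$ with $2^n\ge D^{4m+2}$. In coordinates relative to the chosen position, let $s_*$ consist of $n$ segments in columns $0,3,\dots,3n-3$, with the rest of the lattice empty. Each segment covers rows $-2m,\dots,2m+1$ and has kinks in rows $-1,-3,\dots,-2m+1$. Let $A=\{0,\dots,3n-1\}\times\{1,\dots,2m+1\}$.

In each segment we can move the top kink to row $2m$, the next to row $2m-2$, and so on, and stop after any number of kinks. This gives $(m+1)^n$ configurations with different column numbers inside $A$, and
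\[
(m+1)^n>D^{6n+4m+2}=D^{|\partial A|}.
\]
Each is reached in at most $\ell$ flips, where $\ell$ depends only on $D$. Put $k=2\ell+1$, and let $B$ be the $r_k$-neighborhood of the smallest rectangle containing $A$ and the segments. Fix $\gamma$ so that $B$ is $\gamma$-regular and avoids the boundary for at least half of the positions.

Under $K$ the particles of $s_*$ stay in that rectangle, because empty rows and columns remain empty. So $K$ is bounded by a constant on the relevant subspace. All its nonzero off-diagonal elements are at least $1/2$, so shortest sequences of flips cannot cancel. For small $|\tau|$, each of the $(m+1)^n$ configurations therefore has probability at least $c|\tau|^{2\ell}$ in $e^{-\ii\tau K}|s_*\rangle$.

The reduced state on $A$ is block diagonal in the column numbers of $A$, since the total column numbers are conserved. It thus has more than $D^{|\partial A|}$ eigenvalues of size at least $c|\tau|^{2\ell}$, and its discarded weight is at least $c|\tau|^{2\ell}$.

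Now let $s$ agree with $s_*$ on $B$, and take the expectation of Eq.~\eqref{eq:dyn} in $|s\rangle$. The factors $e^{\pm\ii H_0t}$ drop out. What remains is the Taylor polynomial of $\langle s_*|e^{\ii\tau K}Oe^{-\ii\tau K}|s_*\rangle$. So the reduced states on $A$ of $e^{-\ii Ht}|s\rangle$ and $e^{-\ii\tau K}|s_*\rangle$ are within trace distance $C(|\tau|^k+\Delta^{-1})$. This gives
\[
\epsilon_D(A,t)\ge2^{-|B|}\big[c|\tau|^{2\ell}-C(|\tau|^{2\ell+1}+\Delta^{-1})\big].
\]
Fix $|\tau|=\tau_D$ small, and then take $\Delta$ large.
\end{proof}

\textit{Ballistic propagation.}
Theorem~\ref{thm:quench} leaves open whether $K$ itself is localized. It is not.

\begin{theorem}\label{thm:kink}
Take potential (ii) with generic frequencies, and fix a column $x>20$. There are $c,C>0$ such that, for every integer $10\le L\le c\Delta^{1/8}$, the following holds for a set of rows $y_0$ of density at least $1/2$, in any lattice that contains the $20$-neighborhood of the segment $\{x\}\times[y_0-L-2,y_0+L+2]$.

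Prepare this segment in an otherwise empty lattice, either straight or with one kink in row $y_0$. Consider the event that column $x+1$ holds a particle in a row $y$ with $|y-y_0|\ge L/2$. At some time $t\le CLt_*$, its probabilities for the two preparations differ by at least $c$.
\end{theorem}

The two preparations differ by a swap on one bond. A signal of order one thus covers a distance of order $L$ with a velocity of at least order $|U|J^2/\Delta^2$. A logarithmic light cone would bound this signal by $(\Delta Lt)^Ce^{-L/\xi}$. Theorem~\ref{thm:kink} forces $\xi\ge c\Delta^{1/8}/\log\Delta$, which diverges as the potential grows.

\begin{proof}
\emph{Reduction to $K$.} Consider connected unions of at most three bonds within distance $20$ of the segment. Their nonzero eigenvalue differences have the form $\alpha_1+\re(\alpha_2e^{2\pi\ii\beta_yy})$. Here $y-y_0$ takes $O(L)$ values, and $(\alpha_1,\alpha_2)$ runs over a finite list that does not depend on $L$ or $y_0$.

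In each case $|\alpha_1|\ne|\alpha_2|$. Indeed, if a column number changes, $\alpha_1$ is a nonconstant integer polynomial in $\cos2\pi\beta_x$, while $|\alpha_2|^2$ is an integer polynomial in $\cos2\pi\beta_y$. Otherwise $\alpha_1=0\ne\alpha_2$. As functions of the phase $\beta_yy_0$, these differences therefore have only simple zeros. The phases for which one of them is smaller than $\gamma$ in modulus form finitely many intervals of total length at most $CL\gamma$. With $\gamma=c/L$, equidistribution gives a set of $y_0$ of density at least $1/2$ for which all these supports are $\gamma$-regular.

Subtract $1$ from each term of $E$. Then every local term of $T$, $E$, $K_1$, $K$, $G_k$ and $G'$ annihilates the empty configuration on its support. Only $O(L)$ terms act on a configuration of $2L+5$ particles. Bound norms by row and column sums of matrix elements. On states whose particles are within distance $10$ of the segment, this gives $O(L)$ for $T$ and $E$, $O(L^2)$ for $K_1$, $O(L^3)$ for $K$ and $G'$, and $O(L^{k+1})$ for $G_k$ with $k\le3$. The coefficient $\Omega_k$ of $\Delta^{-k}$ in $\Omega$ is then $O(L^{2k})$ for $k\le3$.

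Let $\hat\Omega=\sum_{k\le3}\Delta^{-k}\Omega_k$ and $K'=8UJ^2K$. By Eq.~\eqref{eq:Heff},
\begin{align}
H\hat\Omega-\hat\Omega(H_0+\kappa K)={}&\Delta^{-3}\big[(JT+UE)\Omega_3-U\Omega_3E-\Omega_2K_1-\Omega_1K'\big]\nonumber\\
&-\Delta^{-4}\big[\Omega_3K_1+\Omega_2K'\big]-\Delta^{-5}\Omega_3K' .
\end{align}
Each product contains at most five hops. So the right side is $O(L^7\Delta^{-3})$ on the span of the segments with at most one kink. This span is invariant under $H_0+\kappa K$. For a normalized $\psi$ in it, Duhamel's formula gives
\begin{equation}\label{eq:stateerror}
\big\|e^{-\ii Ht}\psi-e^{-\ii H_0t}e^{-\ii\tau K}\psi\big\|\le C(L^2+|\tau|L^7)/\Delta .
\end{equation}

\emph{The kink Hamiltonian.} The straight segment is the only configuration with its row and column numbers, so it is an eigenstate of $K$. From now on, count rows from $y_0$. A kink in an end row has a different value of $E$ from a kink in any other row. Hence the kink positions $|y|\le L+1$ span an invariant subspace of $K$, on which $H_0$ is constant. The hopping amplitude between $y$ and $y+1$ is $g_y=a_x^{-2}+b_y^{-2}$.

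We evaluate the diagonal part of Eq.~\eqref{eq:K} for $|y|\le L$. Moving the displaced particle, or the hole it left, by one row raises $W$ by one. These four moves contribute $b_{y-1}^{-2}+b_y^{-2}$. The only other vertical moves are at the two ends and do not depend on $y$. The horizontal moves across each gap change $W$ by a total that does not depend on $y$ either. So the diagonal element is $g_{y-1}+g_y$ plus a constant.

Drop the constant and multiply the basis vectors by $(-1)^y$. Then
\begin{equation}\label{eq:chain}
(Ku)_y=I_{y-1}-I_y,\qquad I_y=g_y(u_{y+1}-u_y),\qquad|y|\le L .
\end{equation}
The potential enters only through $r_y=1/g_y=a_x^2b_y^2/(a_x^2+b_y^2)$. This is a nonnegative real-analytic function $r(\vartheta)$ evaluated along the rotation by $\beta_y$. Its two zeros differ by $1/2$ and $\beta_y$ is irrational, so $\max(r_y,r_{y+1})\ge c$.

\emph{Bounded transfer matrices.} With $\zeta_y=(u_y,I_{y-1})$, the equation $(Ku)_y=zu_y$ reads
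\begin{equation}
\zeta_{y+1}=M_y(z)\zeta_y,\qquad M_y(z)=\begin{pmatrix}1-zr_y&r_y\\-z&1\end{pmatrix}.
\end{equation}
For $z=\omega>0$, the constant change of variables $\zeta_y\mapsto(I_y,I_{y-1})$ turns this into
\begin{equation}\label{eq:schr}
I_{y+1}+I_{y-1}+\omega r_yI_y=2I_y .
\end{equation}
For small $\omega$ this is a Schr\"odinger equation with a weak analytic potential. Its rotation number $\rho(\omega)$ is continuous, and $\rho(0)=0$. Moreover, $2\rho(\omega)$ is the density of states above energy $2$. Constant trial functions on long intervals show that the spectrum reaches $2+\omega\int r$. Hence $\rho(\omega)>0$ for $\omega>0$.

We use Eliasson's theorem\cite{Eliasson} in its discrete form.\cite{HadjAmor} Fix a Diophantine frequency $\beta_y$ and a strip of analyticity. The theorem gives a threshold such that, for every analytic potential smaller than this threshold on the strip, the transfer-matrix cocycle is analytically conjugate to a constant matrix, possibly on the doubled circle, whenever $\rho$ is Diophantine with respect to $\beta_y$. The last condition means that $\mathrm{dist}(2\rho-n\beta_y,\mathbb Z)\ge c(1+|n|)^{-C}$ for all $n\in\mathbb Z$ and some $c,C$. The threshold does not depend on these two constants. The constant matrix is then conjugate to a rotation, since otherwise $2\rho\in\beta_y\mathbb Z+\mathbb Z$.

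Fix a small $\omega_0$. Let $\mathcal R$ be the set of $\omega\in(0,\omega_0)$ at which the cocycle of Eq.~\eqref{eq:schr} is conjugate to a constant rotation. Then $\rho(\mathcal R)$ contains almost every point of an interval. At each $\omega\in\mathcal R$ we have $|\rho(\omega')-\rho(\omega)|\le C_\omega|\omega'-\omega|$ for $\omega'$ near $\omega$, because the same conjugacy brings the cocycle at $\omega'$ within $O(|\omega'-\omega|)$ of a rotation. A null set of such Lipschitz points would have a null image. So $\mathcal R$ is not null; this step follows Ref.~\onlinecite{AFK}.

Consequently, for some $C$ there is a closed set $\mathcal B\subset[1/C,\omega_0]$ of positive measure on which all products of consecutive matrices $M_y(\omega)$ have norm at most $C$, for every phase.

\emph{Spreading.} We argue as in Ref.~\onlinecite{Damanik}. Let $z=\omega+\ii/L$ with $\omega\in\mathcal B$. Expanding in $M_y(z)-M_y(\omega)=O(1/L)$ bounds any product of at most $L$ consecutive matrices by $C(1+C/L)^L$. The inverse products obey the same bound, since the determinants are one.

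Let $u=(K-z)^{-1}\delta_0$. The equation at $y=0$ is $I_{-1}-I_0-zu_0=1$, so $\zeta_0$ or $\zeta_1$ has norm at least $c$. Hence $\|\zeta_y\|\ge c$ for all $|y|\le L$ on one side of the origin. We have $u_y-u_{y-1}=r_{y-1}I_{y-1}$, and $r_y\ge c$ for at least every second $y$. Therefore $\sum_{|y|\ge L/2}|u_y|^2\ge cL$.

Let $P(\tau)$ be the probability of $|y|\ge L/2$ in $e^{-\ii\tau K}\delta_0$. It is even in $\tau$ because $K$ is real. Plancherel's identity gives
\begin{equation}
\frac2L\int_0^\infty e^{-2\tau/L}P(\tau)\,d\tau=\frac1{\pi L}\int_{\mathbb R}\sum_{|y|\ge L/2}|u_y(\omega+\ii/L)|^2\,d\omega\ge c\,|\mathcal B| .
\end{equation}
So $P(\tau)\ge c$ for some $|\tau|\le CL$, while the corresponding probability for the straight segment is zero. At that time the error in Eq.~\eqref{eq:stateerror} is at most $CL^8/\Delta$. This is as small as required if the constant in $L\le c\Delta^{1/8}$ is small.
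\end{proof}

\textit{Random and single quasi-periodic potentials.}
We close with the comparison. For potential (i), and for a cosine whose wave vector is random in the plane, stronger bounds on the time scale are known.\cite{MLL} The wave vectors of (iii) lie on a circle, so we include a short proof by the same mechanism.

\begin{proposition}\label{prop:frozen}
Take potential (i), or potential (iii) with $\phi$ outside a countable set. For every $n$,
\begin{equation}
\lim_{\Delta\to\infty}\ \sup_{\Lambda,\,i}\ \mathbb E\sup_{0\le t\le\Delta^n}\|\sigma_i^z(t)-\sigma_i^z\|=0,
\end{equation}
where $\mathbb E$ averages over the disorder or over $\Theta$. In particular, the means of $p$, $S_1$ and $\epsilon_1(A,t)$ for any fixed $A$ tend to zero uniformly for $t\le\Delta^n$.
\end{proposition}

\begin{proof}
Let $m$ be a nonzero, finitely supported integer vector. We claim that the law of $\sum_im_iV_i$ is invariant under translations of $m$ and has no atom at zero. For (i) this is clear. For (iii) the sum is $\re[e^{2\pi\ii\Theta}f(2\pi\phi)]$, where
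\[
f(\theta)=\sum_im_i\,e^{2\pi\ii\beta(x\cos\theta+y\sin\theta)} .
\]
The claim holds unless $f(2\pi\phi)=0$. At $\theta=\theta_0+\ii\theta_1$, the modulus of the exponential is $\exp[2\pi\beta(x\sin\theta_0-y\cos\theta_0)\sinh\theta_1]$. If $\tan\theta_0$ is irrational, one term dominates as $\theta_1\to\infty$. So the entire function $f$ is not identically zero, and only countably many $\phi$ must be excluded for all $m$ together.

Almost surely, then, $\hat V$ is non-degenerate and every $K_k$ in Eq.~\eqref{eq:SW} is diagonal. A neighborhood of $i$ of fixed radius is $\gamma$-regular with a probability that tends to one as $\gamma\to0$, uniformly in $i$ and $\Lambda$. On that event, Eq.~\eqref{eq:dress} holds with $\Omega=e^{-G}$ and gives $\|[H,\mathcal D\sigma_i^z]\|\le C\Delta^{-n-1}$. Hence $\|\sigma_i^z(t)-\sigma_i^z\|\le C(\Delta^{-1}+t\Delta^{-n-1})$. Let $\Delta\to\infty$ and then $\gamma\to0$. The last statement follows from concavity of the entropy and $\epsilon_1(A,t)\le\sum_{i\in A}p_i(t)$.
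\end{proof}

\section{Conclusion}
For almost all frequencies and all but countably many strengths, the interacting model with potential (ii) has no complete set of quasi-local l-bits. Its single-site entanglement and its PEPS truncation error do not vanish as $\Delta\to\infty$ on the time scale $t_*=\Delta^2/(8|U|J^2)$. For potentials (i) and (iii) both vanish on every polynomial time scale. Potential (ii) therefore differs qualitatively from quenched disorder, and it retains local memory for the shortest time of the three.

This is compatible with the existing finite-time data. For $U=5J$ and $\Delta=10^3J$, values used in Ref.~\onlinecite{Kennes}, one has $Jt_*=2.5\times10^4$, while the simulation ends at $Jt=5$. Also, the checkerboard and stripe states common in imbalance studies\cite{Bordia,Strkalj} are eigenstates of $K$. Every plaquette flip of the first changes $E$, and the second has no N\'eel plaquette. Random product states do reveal the effect, with the onset given by Eq.~\eqref{eq:onset}.

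We have not shown that the system thermalizes, or that it conducts over unbounded distances at fixed $\Delta$. Theorem~\ref{thm:lbit} concerns locality in operator norm and is proved in the dilute sector. Theorem~\ref{thm:quench} holds at infinite temperature but gives only a partial loss of memory. Whether $K$ transports energy at infinite temperature is open, as is the stability of MBL at infinite times for potential (iii). The cases of $U=0$ and of fermions also remain to be treated.

\end{document}
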